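\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Condition-Number Barrier\\
in Sparse Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axiotis and Sviridenko~\cite{AS21} conjectured that efficient algorithms for
sparse convex optimization must pay, in the size of their support, a factor
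essentially linear in the restricted condition number.  Lin, Mirrokni, and
Woodruff~\cite{LMW26} proved this for least squares under the randomized
exact-volume Small-Set Expansion Hypothesis.  We give a short elementary proof
of their theorem: under the same hypothesis, for each fixed $\gamma\in(0,1]$,
no randomized polynomial-time algorithm finds, with probability $2/3$, a vector
$x$ whose sparsity $s=\norm{x}_0$ and error satisfy
\[
    s=O\bigl(k\,\kappa_{s+k}^{1-\gamma}\bigr)
    \quad\text{and}\quad
    \norm{Ax-b}_2^2\leq\min_{\norm{z}_0\leq k}\norm{Az-b}_2^2+\eps .
\]
As in their work, the hard matrices are rational, have bounded condition
number, and have at most two nonzero entries per row.  The reduction is theirs,
up to scaling and rounding.  Its analysis, which used a graph decomposition and
a Dirichlet Cheeger inequality, is replaced by one scalar inequality and a
counting argument.
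\end{abstract}

\section{Introduction}
\label{sec:introduction}

In sparse least squares, one is given a matrix $A$, a vector $b$, and an
integer $k$, and wants to minimize
\[
    Q(x)=\norm{Ax-b}_2^2
\]
over vectors with at most $k$ nonzero coordinates.  The problem is
NP-hard~\cite{Nat95}.  Algorithms therefore settle for coming within $\eps$ of
the optimum with a somewhat larger support, and one asks how much larger it
has to be.

Known answers are expressed through the restricted condition number
$\kappa_r$, which measures how unevenly $A$ stretches $r$-sparse vectors.
Axiotis and Sviridenko showed that $O(k\kappa)$ coordinates
suffice~\cite{AS21,AS22}.  Their Conjecture~27~\cite{AS21} states that, for
every $\gamma>0$, no polynomial-time algorithm achieves sparsity
$s=O(k\kappa_{s+k}^{1-\gamma})$.  Lin, Mirrokni, and Woodruff~\cite{LMW26}
derived the conjecture from the Small-Set Expansion Hypothesis (SSEH).

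\subsection{Our result}

We give a simpler proof of the main theorem of~\cite{LMW26}, with the same
hypothesis and all of its conclusions.  The proof is self-contained.

\begin{theorem}[Main theorem; {\cite[Theorem~1.1]{LMW26}}]
\label{thm:main}
Suppose that Hypothesis~\ref{hyp:sse} holds, and let $\gamma\in(0,1]$ and
$C\geq1$ be constants.  Consider the following task.  The input is a matrix
$A\in\Q^{m\times n}$ of full column rank, a vector $b\in\Q^m$, an integer
$1\leq k\leq n$, and a rational $\eps>0$.  The output is a vector $x\in\Q^n$,
of sparsity $s=\norm{x}_0$, such that
\begin{align}
    \norm{Ax-b}_2^2&\leq\min_{\norm{z}_0\leq k}\norm{Az-b}_2^2+\eps,
    \label{eq:objective}\\
    s&\leq Ck\,\kappa_{s+k}(A)^{1-\gamma}.
    \label{eq:support}
\end{align}
No randomized algorithm solves this task with probability at least $2/3$ in
time polynomial in $1/\eps$ and the bit length of the input.  This remains
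true when the inputs are restricted to matrices with at most two nonzero
entries per row and with
\[
    \kappa_r(A)\leq K_{C,\gamma}:=33\bigl\lceil(33C)^{1/\gamma}\bigr\rceil
    \qquad\text{for all }r.
\]
In particular, Hypothesis~\ref{hyp:sse} implies Conjecture~27 of~\cite{AS21},
already for least-squares objectives.
\end{theorem}

As observed in~\cite{LMW26}, the task is always feasible: an optimal $k$-sparse
vector satisfies both requirements, since $C\geq1$ and $\kappa_r\geq1$.

\subsection{Proof overview}

Take a graph on $n$ vertices with weights $w_{uv}$ and all degrees equal to
one.  After rescaling, the objective used in~\cite{LMW26} is
\[
    Q(x)=\sum_{u}(1-x_u)^2+t\sum_{u<v}w_{uv}(x_u-x_v)^2 ,
\]
where $t$ is a large constant.  Its condition number is $O(t)$, and $Q(0)=n$.
The indicator of a $k$-set with very small boundary has value about $n-k$.  The
main work is to show that if all $k$-sets expand almost perfectly, then even a
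support of size $tk/4$ cannot bring the value down to $n-k/2$.

Let $x$ have support $S$, and let $d_u\in[0,1]$ be the weight of the edges from
$u\in S$ to the complement of $S$.  We discard all edges inside $S$.  The
variables then separate, and $u$ pays
\[
    (1-x_u)^2+t\,d_u\,x_u^2\;\geq\;d_u-\frac1t .
\]
The right side is \emph{linear} in $d_u$, so summing over $S$ leaves only the
total weight $w(S,S)$ inside $S$:
\[
    Q(x)\geq n-w(S,S)-\frac{|S|}{t}.
\]
Finally, $w(S,S)$ is small.  Indeed, $S$ splits into a constant number of
blocks, any two of which fit inside a $k$-set, and $k$-sets contain almost no
weight.

By comparison, the analysis in~\cite{LMW26} goes through a lower bound on a
smallest eigenvalue.  A tiny nonexpanding subset of $S$ destroys such a bound.
That proof therefore peels off a nonexpanding core, bounds the size of the core
by sampling and padding, proves a Dirichlet Cheeger inequality for what
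remains, and recombines the parts by comparing matrix inverses.  Our estimate
depends only on the sum of the $d_u$, so it needs no decomposition and no
spectral argument.  It also tolerates constant-factor errors in the edge
weights.  We can thus make the matrix rational by rounding its entries to
powers of two, instead of writing each weight as a sum of rational squares.

\subsection{Related work}

Before the linear bound of~\cite{AS21,AS22}, support guarantees either grew
with the accuracy or were quadratic in $\kappa$~\cite{Nat95,SSZ10,JTK14}.
Foster, Karloff, and Thaler~\cite{FKT15} proved strong bicriteria hardness for
sparse regression without controlling the condition number.  Zhang,
Wainwright, and Jordan~\cite{ZWJ14} proved a computational lower bound on
prediction error in terms of the restricted eigenvalue constant.

The closest work is~\cite{LMW26}.  From it we take the choice of SSEH as the
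starting point, the objective built from a Laplacian and a ridge term, the
bound on all restricted condition numbers at once, and the completeness
argument.  Our contribution is the direct soundness estimate,
Lemma~\ref{lem:support}, together with the simplifications it allows.

SSEH was introduced by Raghavendra and Steurer~\cite{RS10}.  It is known that
its soundness condition extends from one volume to comparable volumes; see
Raghavendra, Steurer, and Tulsiani~\cite[Proposition~5.8]{RST12}.  Chan,
Papailiopoulos, and Rubinstein~\cite{CPR16} use this fact to prove hardness for
sparse PCA, and a version of it underlies the bound on the core
in~\cite{LMW26}.  Lemma~\ref{lem:blocks} is a crude form of the same fact,
which we prove directly.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Expansion and the hypothesis}

A \emph{graph} on $V=\{1,\ldots,n\}$ is given by rational weights
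$w_{uv}=w_{vu}\geq0$, written in binary, with $\sum_v w_{uv}=1$ for each $u$.
Loops are permitted.  Put $w(S,T)=\sum_{u\in S}\sum_{v\in T}w_{uv}$, so that
\begin{equation}
    w(S,S)+w(S,V\setminus S)=|S|.
    \label{eq:regular}
\end{equation}
The expansion of a nonempty set $S$ is $\Phi(S)=w(S,V\setminus S)/|S|$.  We use
the randomized form of SSEH~\cite{RS10,RST12} assumed in~\cite{LMW26}.

\begin{hypothesis}[Randomized weighted exact-volume SSEH]
\label{hyp:sse}
For each $\eta\in(0,1/2)$ there is a rational $\delta\in(0,\eta]$ for which no
randomized polynomial-time algorithm, given a graph such that $k=\delta n$ is
an integer, tells the following two cases apart with probability at least
$2/3$ on every such input.
\begin{description}
    \item[YES:] Some set $S^\star$ of size $k$ has $\Phi(S^\star)\leq\eta$.
    \item[NO:] All sets $T$ of size $k$ have $\Phi(T)\geq1-\eta$.
\end{description}
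\end{hypothesis}

By~\eqref{eq:regular}, the NO case says that $w(T,T)\leq\eta k$ whenever
$|T|=k$.  If $k$ is bounded by a constant, then so is $n=k/\delta$, and
exhaustive search decides the instance.  We may therefore assume that $k$
exceeds any given constant.

\subsection{Restricted condition numbers}

For $A$ of full column rank and $r\geq1$, let
\[
    \kappa_r(A)=
    \frac{\max\{\norm{Ah}_2^2:\norm{h}_2=1,\ \norm{h}_0\leq r\}}
         {\min\{\norm{Ah}_2^2:\norm{h}_2=1,\ \norm{h}_0\leq r\}}.
\]
This is the ratio of the restricted smoothness and strong convexity constants
of $\norm{Ax-b}_2^2$, which is the quantity used in~\cite{AS21}.

\section{Graph-to-regression construction}
\label{sec:construction}

The reduction has one parameter, an integer $L\geq1$, which is the factor by
which the support may exceed $k$.  Set
\begin{equation}
    t=4L,\qquad \eta=\frac1{64L^2}.
    \label{eq:parameters}
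\end{equation}
For distinct vertices $u,v$ with $w_{uv}>0$, let $a_{uv}=2^j$, where $j$ is the
least integer, possibly negative, with $4^j\geq tw_{uv}$.  Let $a_{uv}=0$ if
$w_{uv}=0$.  Then
\begin{equation}
    tw_{uv}\leq a_{uv}^2\leq4tw_{uv}.
    \label{eq:rounding}
\end{equation}
The matrix $A$ has a row $e_u^\top$ for each vertex $u$, with entry $1$ in $b$,
and a row $a_{uv}(e_u-e_v)^\top$ for each pair $u<v$, with entry $0$ in $b$.
Thus
\begin{equation}
    Q(x)=\norm{Ax-b}_2^2
    =\sum_{u}(1-x_u)^2+\sum_{u<v}a_{uv}^2(x_u-x_v)^2.
    \label{eq:Q}
\end{equation}
Each row has at most two nonzero entries.  Since $|j|$ is at most linear in the
bit length of $tw_{uv}$, the rational instance $(A,b)$ can be written down in
polynomial time.

\begin{lemma}[Conditioning]
\label{lem:conditioning}
The matrix $A$ has full column rank, and $\kappa_r(A)\leq33L$ for all $r$.
\end{lemma}

\begin{proof}
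For every $h\in\R^n$, \eqref{eq:rounding} and the degree normalization give
\[
    0\leq\norm{Ah}_2^2-\norm{h}_2^2
    =\sum_{u<v}a_{uv}^2(h_u-h_v)^2
    \leq8t\sum_{u<v}w_{uv}(h_u^2+h_v^2)
    \leq8t\norm{h}_2^2 .
\]
Hence $A$ is injective and $\kappa_r(A)\leq1+8t\leq33L$.
\end{proof}

\section{Completeness and soundness}
\label{sec:gap}

Throughout this section, the graph is an instance of the problem in
Hypothesis~\ref{hyp:sse}, with $\eta$ as in~\eqref{eq:parameters} and $k\geq2$.

\begin{theorem}[Reduction gap]
\label{thm:gap}
In the YES case, some $k$-sparse vector $z$ has $Q(z)\leq n-3k/4$.  In the NO
case, all $Lk$-sparse vectors $x$ have $Q(x)>n-k/2$.
\end{theorem}

\subsection{Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, YES case]
Let $z$ be the indicator vector of $S^\star$.  By~\eqref{eq:rounding}
and~\eqref{eq:Q},
\[
    Q(z)\leq n-k+4t\,w(S^\star,V\setminus S^\star)
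    \leq n-k+4t\eta k
    =n-k+\frac{k}{4L}
    \leq n-\frac{3k}{4}.
    \qedhere
\]
\end{proof}

\subsection{Soundness}

The first lemma holds for every graph.

\begin{lemma}[Objective versus internal weight]
\label{lem:support}
If $x\in\R^n$ has support $S$, then $Q(x)\geq n-w(S,S)-|S|/t$.
\end{lemma}

\begin{proof}
For $u\in S$, let $d_u=w(\{u\},V\setminus S)\in[0,1]$.  In the second sum
of~\eqref{eq:Q}, keep only the pairs with exactly one vertex in $S$.  Since $x$
vanishes outside $S$, \eqref{eq:rounding} gives
\[
    Q(x)\geq n-|S|+\sum_{u\in S}\bigl[(1-x_u)^2+td_ux_u^2\bigr].
\]
For $d\in[0,1]$ and $y\in\R$, we have $ty^2-2y\geq-1/t$, and so
\[
    (1-y)^2+tdy^2
    \geq d\bigl[(1-y)^2+ty^2\bigr]
    \geq d\Bigl(1-\frac1t\Bigr)
    \geq d-\frac1t .
\]
Apply this to each $u\in S$, and use $\sum_{u\in S}d_u=|S|-w(S,S)$
from~\eqref{eq:regular}.
\end{proof}

\begin{lemma}[Small sets contain little weight]
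\label{lem:blocks}
In the NO case, $w(S,S)\leq9L^2\eta k$ whenever $|S|\leq Lk$.
\end{lemma}

\begin{proof}
As $k\geq2$, we have $\lfloor k/2\rfloor\geq k/3$.  So $S$ can be partitioned
into $3L$ possibly empty blocks $B_i$, each of size at most $k/2$.  Any two
blocks, equal or not, lie in a common set $T$ of size exactly $k$, and hence
$w(B_i,B_j)\leq w(T,T)\leq\eta k$.  Sum over the $9L^2$ ordered pairs $(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, NO case]
If $\norm{x}_0\leq Lk$, the two lemmas and~\eqref{eq:parameters} give
\[
    Q(x)\geq n-9L^2\eta k-\frac{Lk}{t}
    =n-\frac{9k}{64}-\frac k4
    >n-\frac k2 .
    \qedhere
\]
\end{proof}

\section{Parameter selection and hardness}
\label{sec:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=\lceil(33C)^{1/\gamma}\rceil$, define $t$ and $\eta$
by~\eqref{eq:parameters}, and let $\delta$ be given by
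Hypothesis~\ref{hyp:sse}.  By Section~\ref{sec:construction}, our matrices have
full column rank, at most two nonzero entries per row, and
$\kappa_r(A)\leq33L=K_{C,\gamma}$ for all $r$.  Suppose that some algorithm
solves the task of the theorem on such matrices within the stated time.

Given a graph with $k=\delta n\geq2$, construct $(A,b)$ and run the algorithm
with $\eps=k/4$ to obtain $x$.  Answer YES exactly when $Q(x)\leq n-k/2$.  This
takes polynomial time: $1/\eps\leq2$, and the rational vector $x$ has bit
length at most the running time, so $Q(x)$ can be evaluated exactly.

With probability at least $2/3$, both~\eqref{eq:objective}
and~\eqref{eq:support} hold, and then the answer is correct.  Indeed, in the
YES case, Theorem~\ref{thm:gap} and~\eqref{eq:objective} give
\[
    Q(x)\leq n-\frac{3k}{4}+\eps=n-\frac k2 .
\]
In the NO case, \eqref{eq:support} and $33C\leq L^\gamma$ give
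\[
    \norm{x}_0\leq Ck(33L)^{1-\gamma}\leq33C\,L^{1-\gamma}k\leq Lk,
\]
so $Q(x)>n-k/2$ by Theorem~\ref{thm:gap}.  This contradicts
Hypothesis~\ref{hyp:sse}.
\end{proof}

The fixed-accuracy version of the theorem, also due to~\cite{LMW26}, follows
in the same way.

\begin{corollary}[Fixed accuracy]
For each rational constant $\eps_0>0$, Theorem~\ref{thm:main} remains true when
the inputs are further restricted to $\eps=\eps_0$.
\end{corollary}

\begin{proof}
Decide the instances with $k<\max\{2,4\eps_0\}$ by exhaustive search.  On all
others $\eps_0\leq k/4$, so the preceding proof applies with $\eps=\eps_0$.
\end{proof}

\end{document}
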